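\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Mb}{\overline{M}}

\begin{document}

\title[Big cotangent bundles and Shafarevich finiteness]{Big cotangent bundles of base spaces and Shafarevich finiteness for families of submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viehweg and Zuo asked whether the logarithmic cotangent bundle of the base of an effectively parametrized family is weakly positive, and whether it is big when the fibers have ample cotangent bundle. We give a criterion for both properties that involves no Torelli hypothesis. For a fixed manifold $M$ with ample cotangent bundle it yields the following.
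\begin{itemize}
\item {\bf Bigness:} Both questions have a positive answer for all families of submanifolds of $M$, in every dimension and codimension.
\item {\bf Finiteness:} A given curve carries only finitely many non-constant smooth families of submanifolds of $M$ of bounded canonical volume.
\end{itemize}
We also prove rigidity for families of singular subvarieties of $M$ that admit a simultaneous resolution.
\end{abstract}

\maketitle

\section{Introduction}
We work over the complex numbers. Let $Y$ be a projective manifold, $S\subset Y$ a reduced simple normal crossing divisor and $U=Y\backslash S$. Let $f:V\to U$ be a smooth family of canonically polarized manifolds whose Kodaira-Spencer map is injective at every point. Viehweg and Zuo \cite[Problem 1.5]{VZ} raised three questions.
\begin{description}
\item[Weak positivity] Is $\Omega_Y(\log S)$ weakly positive, and even weakly positive over $U$?
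\item[Log general type] Is $\omega_Y(S)$ big?
\item[Bigness] Which conditions on the cotangent bundle $\Omega_F$ of a general fiber force $\Omega_Y(\log S)$ to be big? They propose the ampleness of $\Omega_F$ as a candidate.
\end{description}
Bigness is meant in Viehweg's sense: some symmetric power contains an ample subsheaf of full rank. It holds for families of curves and fails for products of families. It implies that there are only finitely many families over a given curve, outside a proper closed subset of $U$. So the third question asks for a higher dimensional form of the finiteness theorem of Par\v{s}in \cite{Par} and Arakelov \cite{Ara}.

The second question was answered by Campana-P\u{a}un \cite{CP}; see also Popa-Schnell \cite{PSch}. The first was answered by Zuo \cite{Zuo} when the local Torelli theorem holds for $F$. Without that hypothesis, Viehweg-Zuo \cite[Theorem 1.4]{VZ} find a big subsheaf in a symmetric power of $\Omega_Y(\log S)$, but not one of full rank. Families over a fixed base are known to be bounded in great generality (Kov\'acs-Lieblich \cite{KL}, Shentu \cite{Sh1,Sh2}), so the obstacle to finiteness is rigidity. The known criteria for rigidity concern iterated Kodaira-Spencer maps \cite{VZ,Kov} or, for Calabi-Yau families, the singular fibers \cite{SYZ}.

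This paper answers the first and the third question for families of submanifolds of a fixed manifold with ample cotangent bundle (Theorem \ref{thm_sub}), and deduces the finiteness of such families (Theorem \ref{thm_finite}). Both results come from a criterion for abstract families (Theorem \ref{thm_main}). We do not settle the two questions for arbitrary families. In particular, we do not know whether the ampleness of $\Omega_F$ alone implies the bigness of $\Omega_Y(\log S)$.

\subsection{A criterion for weak positivity and bigness}
Let $f:V\to U$ be a smooth projective morphism with connected fibers $F_y$ of dimension $n\geq1$. Extend it to a morphism $f:X\to Y$ from a projective manifold such that $\Delta=f^{-1}(S)_{\rm red}$ has simple normal crossings. Choose an open set $Y^o\supset U$, with complement of codimension $\geq2$, over which $f$ is log smooth. Put $X^o=f^{-1}(Y^o)$ and
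$$E=\Omega_{X^o/Y^o}(\log\Delta).$$
This is a vector bundle of rank $n$ on $X^o$.

\begin{thm}\label{thm_main}
Let $U_0\subset U$ be a dense open set. Assume that $E$ is weakly positive over $f^{-1}(U_0)$. Assume also that for every $y\in U_0$ the bundle $\Omega_{F_y}$ is ample and the Kodaira-Spencer map $T_{Y,y}\to H^1(F_y,T_{F_y})$ is injective. Then the following hold.
\begin{enumerate}
\item $\Omega_Y(\log S)$ is weakly positive over $U_0$.
\item If $f_\ast S^mE$ has a nonzero coherent subsheaf with big determinant for some $m\geq1$, then $\Omega_Y(\log S)$ is big.
\end{enumerate}
\end{thm}

For $n=1$ the bundle $E$ is the relative log canonical bundle, and the hypotheses on $E$ are the classical positivity theorems for its direct images.

In the construction of Viehweg-Zuo, an iterate of the Kodaira-Spencer map takes values in the kernel of a Higgs field. This only gives information on a quotient of a symmetric power of $T_Y(-\log S)$. We carry out their construction on $\bP(E)$, with the tautological bundle in place of the canonical bundle. Le Potier's isomorphism then puts the Kodaira-Spencer class itself in the kernel of the Higgs field, and a vanishing theorem shows that no nonzero class is lost.

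\subsection{Families of submanifolds}
Fix a projective manifold $\Mb$, a reduced simple normal crossing divisor $D$ on it, and a dense open set $M_0\subset M:=\Mb\backslash D$. We assume that
\begin{equation}\label{eq_M}
\Omega_{\Mb}(\log D)\textrm{ is ample with respect to }M_0.
\end{equation}
The basic case is a projective manifold $M=M_0=\Mb$ with ample cotangent bundle. A {\bf family of submanifolds} of $M$ over $U$ is a closed subvariety $V\subset U\times M$ that is smooth and projective over $U$, with connected fibers of dimension $n\geq1$.

\begin{thm}\label{thm_sub}
Let $V\to U$ be a family of submanifolds of $M$ whose general fiber lies in $M_0$. Assume that the classifying map $\gamma:U\to{\rm Hilb}(\Mb)$ is generically finite. Then $\Omega_Y(\log S)$ is big. Moreover, it is weakly positive over the set of those $y\in U$ for which $F_y\subset M_0$ and $d\gamma_y$ is injective.
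\end{thm}

\begin{thm}\label{thm_finite}
Fix a smooth quasi-projective curve $C^o$, an integer $n\geq1$ and a number $v>0$. There are only finitely many non-constant families of $n$-dimensional submanifolds of $M$ over $C^o$ whose general fiber $F$ lies in $M_0$ and satisfies $K_F^n\leq v$.
\end{thm}

The analogue for $n=0$ is the finiteness of non-constant maps from a curve to a manifold with ample cotangent bundle (Noguchi-Sunada \cite{NS}). Rigidity persists when the subvarieties are singular and merely meet $M_0$.

\begin{thm}\label{thm_sing}
Let $C^o$ and $T$ be smooth quasi-projective curves. Let $f:V\to C^o\times T$ be a smooth projective morphism with connected fibers $F_{c,t}$, and let $g:V\to M$ be a morphism. Assume that $g$ maps the general fiber generically finitely onto a subvariety that meets $M_0$. Then, for general $(c,t)$, the subvariety $g(F_{c,t})$ depends only on $c$ or only on $t$.
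\end{thm}

\begin{exmp}[Ambient manifolds]
Condition (\ref{eq_M}) holds with $M_0=M$ for compact ball quotients, and for general complete intersections of large multidegree in $\bP^N$ of dimension at most $N/2$ \cite{BD,Xie}. The latter are simply connected in dimension $\geq2$. The theorems apply to all their submanifolds, whether or not these satisfy a Torelli theorem.
\end{exmp}

\begin{exmp}[Nefness is not enough]
Take manifolds $M_1,M_2$ with ample cotangent bundles and non-constant families of submanifolds $F_c\subset M_1$, $F'_t\subset M_2$. Then $\Omega_{M_1\times M_2}$ is nef, and the family $F_c\times F'_t$ violates the conclusions of Theorems \ref{thm_finite} and \ref{thm_sing}. Its base does not have big logarithmic cotangent bundle.
\end{exmp}

Section \ref{sec_Hodge} contains the two Hodge theoretic tools. In Section \ref{sec_VZ} we construct the Higgs sheaves on fiber powers of $\bP(E)$. Theorems \ref{thm_main} and \ref{thm_sub} are proved in Section \ref{sec_proof}. Section \ref{sec_finite} treats finiteness and rigidity.

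\medskip
{\bf Notations:}
\begin{itemize}
\item Let $\sF$ be a vector bundle on a projective manifold, $H$ an ample line bundle and $W$ a subset. $\sF$ is {\bf weakly positive over} $W$ if for every $a\geq1$ there is $b\geq1$ such that $S^{ab}\sF\otimes H^b$ is generated by global sections at all points of $W$. For the bundle $E$ we take $H$ ample on $X$ and use sections on $X^o$.
\item $\sF$ is {\bf ample with respect to} an open set $W$ if $S^m\sF\otimes H^{-1}$ is generated over $W$ for some $m$. It is equivalent to ask that some $S^m\sF\otimes H^{-1}$ be weakly positive over $W$ \cite[Lemma 1.2]{VZ}. $\sF$ is {\bf big} if this holds for some dense $W$.
\item Weak positivity over an open set can be checked point by point. It passes to symmetric powers and quotients, and it descends under finite surjective morphisms of manifolds \cite[Chapter 2]{Vie}.
\item An open set is {\bf large} if its complement has codimension $\geq2$. Determinants of sheaves on a large open set are extended to line bundles on the whole manifold.
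\item Let $h:Z\to B$ be smooth outside a divisor $\Sigma$, and assume that $h^{-1}(\Sigma)$ has simple normal crossing support. We call $h$ {\bf log smooth} over an open set if there $\Sigma$ is smooth and all strata of $h^{-1}(\Sigma)_{\rm red}$ are smooth over $\Sigma$. By generic smoothness, this holds over a large open set containing $B\backslash\Sigma$.
\item $\bP(E)$ is the bundle of rank one quotients of $E$.
\end{itemize}

\section{Higgs kernels and cyclic coverings}\label{sec_Hodge}
\subsection{Prolongation of the Hodge metric}
Let $h:Z\to B$ be a surjective morphism of projective manifolds, smooth outside a reduced divisor $\Sigma$. Assume that $\Gamma=h^{-1}(\Sigma)_{\rm red}$ has simple normal crossings. Let $B^o\supset B\backslash\Sigma$ be a large open set over which $h$ is log smooth. On $B^o$ we have the sheaves
$$\sH^{p,q}=R^qh_\ast\Omega^p_{Z/B}(\log\Gamma)$$
and the Higgs field $\theta:\sH^{p,q}\to\sH^{p-1,q+1}\otimes\Omega_B(\log\Sigma)$.

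The next statement is a form of Zuo's negativity theorem \cite{Zuo}. The proof by singular metrics is that of Brunebarbe \cite{Bru}. We use it as in Shentu \cite[\S 2.3]{Sh1}, where the metric is prolonged in codimension one, so that $\Sigma$ need not have normal crossings.

\begin{prop}\label{prop_kernel}
Let $\sF$ be a vector bundle on $B$ and $\tau:\sF|_{B^o}\to\sH^{p,q}$ a morphism with $\theta\circ\tau=0$ on $B\backslash\Sigma$. Let $W\subset B\backslash\Sigma$ be the open set where $\tau$ is injective on the fibers. If $W\neq\emptyset$, then $\sF^\vee$ is weakly positive over $W$.
\end{prop}
\begin{proof}
An ample class on $Z$ defines a Hodge metric on $\sH^{p,q}$ over $B\backslash\Sigma$. Let $\sigma$ be a local holomorphic section of $\sF$ and put $u=\log|\tau(\sigma)|$. Since $\theta\tau(\sigma)=0$, Griffiths' curvature formula shows that $u$ is plurisubharmonic outside $\Sigma$.

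Near a point of $\Sigma\cap B^o$ write $\Sigma=\{z=0\}$. By Steenbrink \cite{Ste}, the sheaves $\sH^{p,q}$ are the Hodge graded pieces of the Deligne extension whose residues have eigenvalues in $[0,1)$. Schmid's norm estimate \cite{Sch} therefore gives $u\leq k\log|\log|z||+O(1)$ for some $k$. Apply the maximum principle to $u+\epsilon\log|z|$ on the discs transversal to $\Sigma$ and let $\epsilon\to0$. It follows that $u$ is locally bounded above. Hence $u$ extends to a plurisubharmonic function across $\Sigma\cap B^o$, and then across $B\backslash B^o$, which has codimension $\geq2$.

Thus the pullback of the Hodge metric is a semi-negatively curved singular hermitian metric on $\sF$, smooth and positive definite on $W$. A bundle with a semi-positively curved singular metric is weakly positive at every point where the determinant of the metric is finite \cite[Theorem 2.5.2]{PT}. We apply this to $\sF^\vee$.
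\end{proof}

\subsection{An injectivity lemma}
\begin{defn}
Let $L$ be a line bundle on a projective manifold $Q$ and $N\geq2$. A nonzero section $s\in H^0(Q,L^N)$ is {\bf admissible} if there is a birational morphism $\mu:Q'\to Q$ from a projective manifold such that
$$\mu^\ast{\rm div}(s)=\sum a_iG_i$$
has simple normal crossing support, $0<a_i<N$ for all $i$, and $a_i=1$ for some $i$.
\end{defn}
For example, a section with smooth nonempty zero divisor is admissible.

\begin{lem}\label{lem_inj}
Let $L$ be ample and let $s\in H^0(Q,L^N)$ be admissible. Let $\phi:Z\to Q$ be a generically finite surjective morphism from a projective manifold, and let $t\in H^0(Z,\phi^\ast L)$ satisfy $t^N=\phi^\ast s$. Then
$$t\cdot\phi^\ast:H^q(Q,\Omega^p_Q\otimes L^{-1})\to H^q(Z,\Omega^p_Z)$$
is injective for $p+q=\dim Q$.
\end{lem}
\begin{proof}
Put $e=\dim Q$, $G=\sum G_i$ and $R={\rm div}(s)_{\rm red}$.

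{\bf Step 1:} We show that the map
\begin{equation}\label{eq_log}
\mu^\ast:H^q(Q,\Omega^p_Q\otimes L^{-1})\to H^q(Q',\Omega^p_{Q'}(\log G)\otimes\mu^\ast L^{-1})
\end{equation}
is injective. Let $\alpha$ lie in the kernel, and let $\beta\in H^{e-q}(Q,\Omega_Q^{e-p}\otimes L)$ be arbitrary. We use the vanishing theorem for the Du Bois complex (\cite{GNPP}, \cite[Theorem 7.29]{PSt}):
$$\mathbb H^j(R,\underline\Omega^i_R\otimes L)=0\quad\textrm{for }i+j>\dim R.$$
Since $(e-p)+(e-q)=e>\dim R$, the class $\beta$ restricts to zero on $R$. By functoriality, $\mu^\ast\beta$ restricts to zero in $H^{e-q}(G,\underline\Omega_G^{e-p}\otimes\mu^\ast L)$. As $G$ has normal crossings, $\underline\Omega_G^{e-p}$ is the quotient of $\Omega^{e-p}_{Q'}$ by $\Omega^{e-p}_{Q'}(\log G)(-G)$. So $\mu^\ast\beta$ lifts to a class
$$\beta'\in H^{e-q}(Q',\Omega^{e-p}_{Q'}(\log G)(-G)\otimes\mu^\ast L).$$
The number $\int_Q\alpha\cup\beta$ is the Serre pairing of $\beta'$ with the image of $\alpha$ under (\ref{eq_log}). Hence it vanishes for all $\beta$, and $\alpha=0$.

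{\bf Step 2:} Let $\rho:Z_0\to Q'$ be a desingularization of the cyclic covering obtained by taking the $N$-th root of $\mu^\ast s$, such that $G_0=\rho^{-1}(G)_{\rm red}$ has simple normal crossings. It is irreducible because some $a_i$ equals $1$. By \cite[Lemma 3.22]{EV},
$$R\rho_\ast\Omega^p_{Z_0}(\log G_0)\simeq\bigoplus_{j=0}^{N-1}\Omega^p_{Q'}(\log G)\otimes\mu^\ast L^{-j}\Big(\sum_i\Big\lfloor\frac{ja_i}{N}\Big\rfloor G_i\Big).$$
Since all $a_i<N$, the summand $j=1$ is $\Omega^p_{Q'}(\log G)\otimes\mu^\ast L^{-1}$. It is embedded by multiplication with the tautological root. By Step 1, the map
$$H^q(Q,\Omega^p_Q\otimes L^{-1})\to H^q(Z_0,\Omega^p_{Z_0})\to H^q(Z_0,\Omega^p_{Z_0}(\log G_0))$$
is injective. This proves the lemma for $Z_0$.

In general, $t$ defines a dominant rational map $Z\dashrightarrow Z_0$. Choose a modification $Z_1\to Z$ on which it becomes a morphism. Pullback under a surjective morphism of projective manifolds is injective on Hodge cohomology. So the lemma holds for $Z_1$, and therefore for $Z$.
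\end{proof}

\section{Viehweg-Zuo's Higgs sheaves on the projectivized cotangent bundle}\label{sec_VZ}
\subsection{Setting}
We keep the notation of Theorem \ref{thm_main}. In this section $Y^o$ may be any large open set over which $f$ is log smooth. Let $U_0\subset U\cap Y^o$ be a dense open set on which $\Omega_{F_y}$ is ample and the Kodaira-Spencer map is injective. Put
$$\pi:P=\bP(E)\to X^o,\qquad \xi=\sO_P(1),\qquad \varpi=f\pi:P\to Y^o.$$
Then $\varpi$ is log smooth of relative dimension $2n-1$. We write $\Omega^j_{P/Y}(\log)$ for the relative forms with logarithmic poles along $\pi^{-1}(\Delta)$.

For $r\geq1$ let $Q$ be the $r$-th fiber power of $P$ over $Y^o$, and put $L=\xi\boxtimes\cdots\boxtimes\xi$. For $y\in U_0$, the fiber $Q_y=P_y^r$ is a manifold of dimension $r(2n-1)$ on which $L$ is ample. Line bundles on $Y$ and their pullbacks are denoted by the same letter.

\subsection{The Kodaira-Spencer class}
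The following is the dual form of Le Potier's isomorphism \cite{LP}.
\begin{lem}\label{lem_LP}
We have $R\pi_\ast(\Omega^j_{P/Y}(\log)\otimes\xi^{-1})=0$ for $j<n-1$, and
$$R\pi_\ast(\Omega^{n-1}_{P/Y}(\log)\otimes\xi^{-1})\simeq E^\vee[1-n].$$
The same holds on each smooth fiber of $f$, compatibly with restriction.
\end{lem}
\begin{proof}
The bundle $\Omega^j_{P/Y}(\log)$ has a filtration with graded pieces $\pi^\ast\wedge^{j-i}E\otimes\Omega^i_{P/X}$, where $i\leq j$. By Bott's formula, $\Omega^i_{\bP^{n-1}}(-1)$ has no cohomology for $i<n-1$. For $i=n-1$, relative duality gives $R\pi_\ast(\omega_{P/X}\otimes\xi^{-1})\simeq(\pi_\ast\xi)^\vee[1-n]$, and $\pi_\ast\xi=E$.
\end{proof}

The logarithmic Kodaira-Spencer map can thus be written as
\begin{equation}\label{eq_KS}
\kappa:T_Y(-\log S)|_{Y^o}\to R^1f_\ast E^\vee\simeq R^n\varpi_\ast(\Omega^{n-1}_{P/Y}(\log)\otimes\xi^{-1}).
\end{equation}
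Put $p=r(n-1)$ and $q=rn$, so that $p+q=\dim Q_y$. For every smooth fiber, Lemma \ref{lem_LP} and the K\"unneth formula give
\begin{gather}
H^1(F_y,T_{F_y})^{\otimes r}\subset H^q(Q_y,\Omega^p_{Q_y}\otimes L^{-1}),\label{eq_K1}\\
H^i(Q_y,\Omega^{p-1}_{Q_y}\otimes L^{-1})=0\quad\textrm{for all }i.\label{eq_K2}
\end{gather}
For (\ref{eq_K2}), note that each K\"unneth summand of $\Omega^{p-1}_{Q_y}$ has a factor $\Omega^j_{P_y}$ with $j<n-1$.

\subsection{A general positivity theorem}
\begin{thm}\label{thm_meta}
Let $A$ be a line bundle on $Y$ and $N\geq2$. Let $s\in H^0(Q,L^N\otimes A^{-1})$ be a section whose restriction to the general fiber $Q_y$ is admissible. Then
$$S^{rN}\Omega_Y(\log S)\otimes A^{-1}$$
is weakly positive over a dense open subset of $Y$. It is also weakly positive at every point $y_0\in U_0$ such that $s|_{Q_{y_0}}$ has a smooth zero divisor.
\end{thm}
\begin{proof}
For the second assertion we fix such a point $y_0$. For the first, all references to $y_0$ are to be ignored.

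{\bf Step 1: The covering.} Choose a finite surjective morphism $\psi:B\to Y$ from a projective manifold, and a line bundle $A'$ with $\psi^\ast A\simeq A'^N$ \cite[Theorem 4.1.10]{Laz}. Over $Q\times_YB$ consider the cyclic covering $t^N=s$ in the total space of $L\otimes A'^{-1}$. Its general fiber over $B$ is irreducible, and it is smooth over $B$ near $\psi^{-1}(y_0)$.

Desingularize the component that dominates $B$, and compactify it to a morphism $h:Z\to B$ from a projective manifold. We make no change over a neighborhood of $\psi^{-1}(y_0)$. Choose a reduced divisor $\Sigma\subset B$ that avoids $\psi^{-1}(y_0)$ and contains $B\backslash\psi^{-1}(U_0)$ and the critical values of $h$. After blowing up over $\Sigma$, the divisor $\Gamma=h^{-1}(\Sigma)_{\rm red}$ has simple normal crossings. Let $B^o\subset\psi^{-1}(Y^o)$ be a large open set containing $B\backslash\Sigma$ over which $h$ is log smooth.

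Over $B^o$ we have projections $\phi_1,\dots,\phi_r:Z\to P$ and a section $t$ of $\bigotimes_i\phi_i^\ast\xi\otimes h^\ast A'^{-1}$.

{\bf Step 2: The map to the Higgs bundle.} The preimage of $\pi^{-1}(\Delta)$ under $\phi_i$ is supported in $\Gamma$, and $\psi^{-1}(S)\subset\Sigma$. So pullback of logarithmic forms gives maps
$$\phi_i^\ast\Omega^{n-1}_{P/Y}(\log)\to\Omega^{n-1}_{Z/B}(\log\Gamma).$$
Together with (\ref{eq_KS}), they define a morphism on $B^o$,
\begin{gather*}
\tau:\sF:=\psi^\ast T_Y(-\log S)^{\otimes r}\otimes A'\to\sH^{p,q},\\
v_1\otimes\cdots\otimes v_r\mapsto t\cdot\phi_1^\ast\kappa(v_1)\cup\cdots\cup\phi_r^\ast\kappa(v_r).
\end{gather*}

{\bf Step 3: The Higgs field vanishes on the image.} We work over $B\backslash\Sigma$ and trivialize $A'$ locally. Here $Q_B=Q\times_YB$ is smooth over $B$. Let $k:Q_B\to B$ and $\phi:Z\to Q_B$ be the natural maps. Then $\tau$ factors through
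$$t\cdot\phi^\ast:R^qk_\ast(\Omega^p_{Q_B/B}\otimes L^{-1})\to\sH^{p,q}.$$
The map $t\cdot\phi^\ast$ is also defined on absolute forms. It is linear over the structure sheaf, and it respects the filtrations by the number of factors coming from $\Omega_B$. Hence it commutes with the connecting homomorphisms of these filtrations. On $Z$ the connecting homomorphism is $\theta$. On $Q_B$ it takes values in
$$R^{q+1}k_\ast(\Omega^{p-1}_{Q_B/B}\otimes L^{-1})\otimes\Omega_B,$$
which is zero by (\ref{eq_K2}). Therefore $\theta\circ\tau=0$.

{\bf Step 4: Injectivity.} Let $b$ be a general point of $B$ or a point of $\psi^{-1}(y_0)$, and put $y=\psi(b)$. The map induced by $\tau$ on the fibers at $b$ is the composition
$$T_{Y,y}^{\otimes r}\to H^1(F_y,T_{F_y})^{\otimes r}\to H^q(Q_y,\Omega^p_{Q_y}\otimes L^{-1})\to H^q(Z_b,\Omega^p_{Z_b}).$$
The first arrow is injective because $y\in U_0$. The second is injective by (\ref{eq_K1}), and the third by Lemma \ref{lem_inj}.

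By Proposition \ref{prop_kernel}, the bundle $\sF^\vee=\psi^\ast\Omega_Y(\log S)^{\otimes r}\otimes A'^{-1}$ is weakly positive over a dense open set containing $\psi^{-1}(y_0)$. The pullback of $S^{rN}\Omega_Y(\log S)\otimes A^{-1}$ is a quotient of $S^N\sF^\vee$. The theorem follows by descent along $\psi$.
\end{proof}

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_sub}}\label{sec_proof}
\subsection{Abstract families}
\begin{proof}[Proof of Theorem \ref{thm_main}]
Fix ample line bundles $H$ on $Y$ and $H_X$ on $X$, and a point $y_0\in U_0$.

{\bf Step 1: Sections of the tautological bundle.} We claim that for every $a\geq2$ there is $b\geq1$ such that
\begin{equation}\label{eq_gen}
\xi^{ab}\otimes H^b\textrm{ is generated along }P_{y_0}\textrm{ by sections on }P.
\end{equation}
The bundle $E$ is relatively ample over $U_0$. So there are $c,c'\geq1$ such that $S^cE\otimes H_X^{-1}\otimes H^{c'}$ is generated along $F_{y_0}$. We may increase $c'$ and assume $c'>c$. By weak positivity, there is $b'$ such that $S^{(ac'-c)b'}E\otimes H_X^{b'}$ is generated along $F_{y_0}$. Multiply its sections with $b'$-fold products of sections of the first bundle. This gives (\ref{eq_gen}) with $b=c'b'$. Since $\varpi$ is proper, the generation also holds over a neighborhood of $y_0$.

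{\bf Step 2: Weak positivity.} By (\ref{eq_gen}) and Bertini's theorem, some section of $\xi^{ab}\otimes H^b$ has a smooth zero divisor on $P_{y_0}$, and hence on the general fiber. Apply Theorem \ref{thm_meta} with $r=1$, $N=ab$ and $A=H^{-b}$. It shows that $S^{ab}\Omega_Y(\log S)\otimes H^b$ is weakly positive at $y_0$. As $a$ is arbitrary, $\Omega_Y(\log S)$ is weakly positive at $y_0$. This proves (1).

{\bf Step 3: A determinantal section.} We now use Viehweg's fiber product trick. Let $\sV\subset f_\ast S^mE=\varpi_\ast\xi^m$ have big determinant, and let $r$ be its rank. Shrink $Y^o$ to a large open set on which $\sV$ is locally free, and replace $U_0$ by $U_0\cap Y^o$. For a local frame $\sigma_1,\dots,\sigma_r$ of $\sV$, consider the function
$$(x_1,\dots,x_r)\mapsto\det(\sigma_i(x_j))$$
on $Q$. These determinants define a section of $L^m\otimes(\det\sV)^{-1}$ that is nonzero on the general fiber. Some power of $\det\sV$ contains $H$. Hence for some $l\geq1$ there is a section
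$$\delta\in H^0(Q,L^l\otimes H^{-1})$$
that is nonzero on the general fiber. Fix a log resolution $\mu$ of ${\rm div}(\delta)$ over $U_0$, and let $e$ bound the multiplicities of $\mu^\ast{\rm div}(\delta)$.

{\bf Step 4: Bigness.} Choose $a>2re$, and choose $b$ as in (\ref{eq_gen}). Taking products of sections, we see that $L^{ab}\otimes H^{rb}$ is generated along the general fiber of $Q$. Let $\sigma$ be a general member of the span of these products, and put
$$s=\delta^{2rb}\sigma\in H^0(Q,L^N\otimes H^{-rb}),\qquad N=2rbl+ab.$$
By Bertini's theorem and generic smoothness, $\mu^\ast{\rm div}(s)$ has simple normal crossing support on the general fiber. The components coming from $\sigma$ have multiplicity $1$. There is at least one of them, because $L$ is ample on that fiber. The other components have multiplicity at most $2rbe<ab<N$. So $s$ is admissible on the general fiber.

By Theorem \ref{thm_meta}, the bundle $S^{rN}\Omega_Y(\log S)\otimes H^{-rb}$ is weakly positive over a dense open set. This proves (2).
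\end{proof}

\subsection{Submanifolds}
\begin{proof}[Proof of Theorem \ref{thm_sub}]
Let $U_0$ be the set of those $y$ for which $F_y\subset M_0$ and $d\gamma_y$ is injective. It is open and dense. Choose $X$ so that the projection $V\to M$ extends to a morphism $g:X\to\Mb$. Then $g^{-1}(D)\subset\Delta$, so there is a morphism
$$g^\ast\Omega_{\Mb}(\log D)\to E,$$
which is surjective on $V$. We verify the hypotheses of Theorem \ref{thm_main}.

{\bf Step 1: Positivity of $E$.} By (\ref{eq_M}), there are $m\geq1$ and a very ample line bundle $H_M$ on $\Mb$ such that $S^m\Omega_{\Mb}(\log D)\otimes H_M^{-1}$ is generated over $M_0$. After passing to a multiple, we may assume that every $F_y$ is cut out by sections of $H_M$. Then
\begin{equation}\label{eq_E}
S^mE\otimes g^\ast H_M^{-1}\textrm{ is generated over }f^{-1}(U_0).
\end{equation}
Hence $\Omega_{F_y}$ is ample for $y\in U_0$, and $E$ is weakly positive over $f^{-1}(U_0)$.

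{\bf Step 2: The Kodaira-Spencer map.} For $y\in U_0$ it is the composition
$$T_{Y,y}\xrightarrow{d\gamma_y}H^0(F_y,N_{F_y/M})\to H^1(F_y,T_{F_y}).$$
The kernel of the second arrow is a quotient of $H^0(F_y,T_M|_{F_y})$. This group vanishes, because $\Omega_M|_{F_y}$ is ample and $n\geq1$. So the Kodaira-Spencer map is injective.

{\bf Step 3: A subsheaf with big determinant.} Let $\sW$ be the image of
$$H^0(\Mb,H_M)\otimes\sO_Y\to f_\ast g^\ast H_M.$$
The associated rational map from $Y$ to a Grassmannian sends a general point $y$ to the space of sections of $H_M$ that vanish on $F_y$. This space determines $F_y$, so the map is generically finite. It is given by sections of $\det\sW$, and hence $\det\sW$ is big. By (\ref{eq_E}), the bundle $S^mE\otimes g^\ast H_M^{-1}$ has a nonzero section. Multiplication by this section embeds $\sW|_{Y^o}$ in $f_\ast S^mE$.

Both assertions now follow from Theorem \ref{thm_main}.
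\end{proof}

\section{Finiteness and rigidity}\label{sec_finite}
Throughout this section, $C$ is the smooth compactification of $C^o$ and $S_C=C\backslash C^o$.

\subsection{Finiteness of families of submanifolds}
The following lemma is standard; compare \cite{NS,VZ}.
\begin{lem}\label{lem_fin}
Assume that $\Omega_Y(\log S)$ is ample with respect to an open set $U_1\subset U$. Then there are only finitely many non-constant morphisms $C^o\to U$ whose image meets $U_1$.
\end{lem}
\begin{proof}
Choose an ample line bundle $H$ and an integer $k$ such that $S^k\Omega_Y(\log S)\otimes H^{-1}$ is generated over $U_1$. Let $\varphi:C\to Y$ extend a morphism as in the statement. Every nonzero map from $\varphi^\ast\Omega_Y(\log S)$ to a line bundle $J$ yields a nonzero map $\varphi^\ast H\to J^k$. Hence
\begin{equation}\label{eq_deg}
0<\deg\varphi^\ast H\leq k\deg J.
\end{equation}
Taking $J=\omega_C(S_C)$ bounds the degree of $\varphi$. So the morphisms in question form a constructible subset of a scheme of finite type.

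If this set is infinite, it contains a curve. We then get a smooth curve $T$ and a morphism $\Phi:C\times T\to Y$ that is not constant along $T$ and satisfies $\Phi^{-1}(S)\subset S_C\times T$. Consider the composition
$$\Phi^\ast\Omega_Y(\log S)\to\Omega_{C\times T}(\log(S_C\times T))\to{\rm pr}_T^\ast\Omega_T.$$
Its restriction to a general curve $C\times\{t\}$ is a nonzero map to $J=\sO_C$. This contradicts (\ref{eq_deg}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_finite}]
Take a very ample $H_M$ such that $S^m\Omega_{\Mb}(\log D)\otimes H_M^{-1}$ is generated over $M_0$. For an $n$-dimensional compact submanifold $F\subset M_0$, the class $K_F-\frac nmH_M$ is nef. So $K_F^n\leq v$ implies $H_M^n\cdot F\leq(m/n)^nv$. The connected $n$-dimensional compact submanifolds of $M$ that satisfy this degree bound form an open subscheme $\mathbf H\subset{\rm Hilb}(\Mb)$ of finite type. The families to be counted give non-constant morphisms $C^o\to\mathbf H$ that meet the open subset $\mathbf H_0$ of submanifolds of $M_0$.

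We show by induction on the dimension that each irreducible closed subvariety $\mathbf Z\subset\mathbf H$ contains the images of only finitely many such morphisms. We may assume that $\dim\mathbf Z>0$ and that $\mathbf Z$ meets $\mathbf H_0$. Choose a projective desingularization $U\to\mathbf Z$, and a compactification $Y$ of $U$ with simple normal crossing boundary $S$. By Theorem \ref{thm_sub}, $\Omega_Y(\log S)$ is ample with respect to a dense open set $U_1$. We may assume that $U_1$ is the isomorphic preimage of an open set $\mathbf Z_1\subset\mathbf Z$.

A morphism $C^o\to\mathbf Z$ that meets $\mathbf Z_1$ lifts to $U$. By Lemma \ref{lem_fin}, only finitely many of these are non-constant. All other morphisms factor through a component of $\mathbf Z\backslash\mathbf Z_1$, to which the induction hypothesis applies.
\end{proof}

\subsection{Rigidity of families of singular subvarieties}
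For ample bundles the next lemma is classical. We adapt the proof by affine varieties in \cite[\S 7.1]{Laz}.
\begin{lem}\label{lem_zero}
Let $\sE$ be a big vector bundle of rank $e\geq1$ on a projective manifold $X$ of dimension $e$. Then every section of $\sE$ has a zero.
\end{lem}
\begin{proof}
Suppose that a section $z$ has no zero. In the total space of $\sE^\vee$, the hypersurface $W=\{z=1\}$ is an affine bundle over $X$ of dimension $2e-1$. The class of a fiber $W_x$ is nonzero in $H^{2e}(W,\mathbb Q)=H^{2e}(X,\mathbb Q)$.

By bigness, there are an effective ample divisor $H$, a point $x\notin H$ and a section $u$ of some $S^m\sE$ that vanishes along $H$ and takes the value $z(x)^m$ at $x$. Regard $u$ as a regular function on $W$. It equals $1$ on $W_x$. The open set $W_u=\{u\neq0\}$ is a principal open subset of the affine variety $W|_{X\backslash H}$, so it is affine. Choose a finitely generated subalgebra $R\subset\sO(W)$ containing $u$ such that $R[1/u]=\sO(W_u)$.

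Then $\overline W={\rm Spec}\,R$ is an affine variety of dimension $2e-1$, and $W\to\overline W$ is an isomorphism over $\{u\neq0\}$. The fiber $W_x$ is closed in $\{u=1\}$, and hence in $\overline W$. By excision, its Thom class defines an element of $H^{2e}(\overline W,\mathbb Q)$ that pulls back to the class of $W_x$. But this group vanishes, since $\overline W$ is affine of dimension less than $2e$ \cite[\S 3.1]{Laz}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sing}]
Let $n$ be the dimension of the fibers. After shrinking $T$, we may extend $f$ to a log smooth projective morphism $f:X\to C\times T$, with boundary $\Delta=f^{-1}(S_C\times T)_{\rm red}$, such that $g$ extends to a morphism $X\to\Mb$. For general $t\in T$, the fiber $X_t$ over $t$ is a projective manifold of dimension $n+1$. Put
$$\sE=\big(\Omega_X(\log\Delta)/f^\ast{\rm pr}_C^\ast\omega_C(S_C)\big)\big|_{X_t}.$$
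This is a vector bundle of rank $n+1$. By log smoothness, the differential of a local coordinate on $T$ is a section of $\sE$ without zeros.

Suppose that $g(F_{c,t})$ varies both with $c$ and with $t$. Since it varies with $t$, the map $g$ is generically finite on $f^{-1}(\{c\}\times T)$ for general $c$. Hence $g^\ast\Omega_{\Mb}(\log D)\to\sE$ is generically surjective. By (\ref{eq_M}), the bundle $S^m\sE\otimes g^\ast H_M^{-1}$ is then generically generated for some $m$ and some ample $H_M$. Since $g(F_{c,t})$ also varies with $c$, the map $g$ is generically finite on $X_t$, so $g^\ast H_M$ is big on $X_t$. Therefore $\sE$ is big, which contradicts Lemma \ref{lem_zero}.
\end{proof}

\end{document}
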